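\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncw}{\mathsf{ncw}}
\newcommand{\mw}{\mathsf{mw}}
\newcommand{\bncw}{\underline{\mathsf{ncw}}}
\newcommand{\bmw}{\underline{\mathsf{mw}}}
\newcommand{\sq}{\mathsf{sq}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Acyc}{A_{\mathrm{cyc}}}
\newcommand{\Apol}{A_{\mathrm{pol}}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
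\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Algebraic branching programs, border complexity,\\ and subquotients of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bl\"aser, Ikenmeyer, Mahajan, Pandey and Saurabh proved in 2020 that approximations can lower the width of a trace algebraic branching program (ABP), in the noncommutative and in the monotone setting. Their examples save a factor of at most $2$, whereas their general bound allows the width to be the square of the border width.

We prove that the square is attained exactly. Over the rationals and over every finite field, we construct for each $w$ a noncommutative polynomial of border width $w$ and width $w^2$. Over every field, including $\C$, we construct one of border width at most $w$ and width more than $w^{3/2}/\sqrt3$. These polynomials have degree $2^{O(w^2\log w)}$. Both results come from a formula for the exact width: multiplying sufficiently many elements of an algebra $A$ needs width precisely the size of the smallest matrix algebra that has $A$ as a subquotient. In the commutative monotone setting we obtain a gap with exponent $3/2$ already in degree $O(w)$.
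\end{abstract}

\section{Introduction and Results}\label{sec:intro}

A \emph{trace algebraic branching program} (trace ABP) of width $W$ and degree $d$ is a sequence $M_1,\dots,M_d$ of $W\times W$ matrices whose entries are homogeneous linear forms. It computes the polynomial $\tr(M_1M_2\cdots M_d)$. We can picture it as a graph with $d$ layers of $W$ vertices arranged in a ring, in which we sum over all closed walks that go around once. The \emph{width} of a polynomial $f$ is the smallest width of a trace ABP computing it. Its \emph{border width} is the smallest $w$ such that $f$ is a limit of polynomials of width at most $w$.

Most lower bound methods are continuous, and so they bound the border width. The distance between the two measures tells us how much such methods can miss. We study this distance in two settings and use the notation of \cite{BIMPS20}. For noncommuting variables over a field $\F$ the two measures are $\ncw$ and $\bncw$. For commuting variables and nonnegative real coefficients they are $\mw$ and $\bmw$.

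\subsection*{Noncommutative ABPs}

Nisan's rank characterization \cite{Nis91} implies, as observed in \cite{BIMPS20}, that
\begin{equation}\label{eq:sandwich}
\bncw(f)\le\ncw(f)\le\bncw(f)^2\quad\text{for all }f.
\end{equation}
The main theorem of Bl\"aser, Ikenmeyer, Mahajan, Pandey and Saurabh \cite{BIMPS20} says that the first inequality can be strict. For all $w\ge2$ and $d\ge3$ they construct $f_0$ of degree $d$ over $\C$ with
\[
w=\bncw(f_0)<\ncw(f_0)\le 2w.
\]
This leaves open whether the two measures always agree up to a constant factor. We show that they do not, and that the second inequality in \eqref{eq:sandwich} can be an equality. Put
\[
D(w):=(2w^4+1)^{w^2}.
\]

\begin{theorem}\label{thm:quadratic}
Let $w\ge2$ and $d>D(w)$. Suppose that $\F$ has a cyclic Galois extension of degree $w$. Then there is an explicit polynomial $f$ over $\F$, of degree $d$ in $2w^2$ variables, with
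\[
\bncw(f)=w\qquad\text{and}\qquad\ncw(f)=w^2 .
\]
\end{theorem}

Every finite field satisfies the hypothesis for all $w$. So does $\Q$: take the degree $w$ subfield of $\Q(\zeta_p)$ for a prime $p\equiv1\pmod w$. Over these fields the largest possible gap is thus determined exactly. Algebraically closed fields have no such extensions, and for them we use a second construction.

\begin{theorem}\label{thm:allfields}
Let $w\ge2$ and $d>D(w)$. There is an explicit polynomial $f$ with coefficients in $\{0,1\}$, of degree $d$ in $w(w+1)$ variables, such that over every field
\[
\bncw(f)\le w\qquad\text{and}\qquad\ncw(f)\ge\sqrt{1^2+2^2+\dots+w^2}>\frac{w^{3/2}}{\sqrt3}.
\]
\end{theorem}

Over $\C$ the best exponent in \eqref{eq:sandwich} therefore lies between $3/2$ and $2$. We do not determine it. Both theorems also need exponentially large degree, and they say nothing about the constant degrees covered by \cite{BIMPS20}.

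The polynomials in both theorems describe the product of $d-1$ elements of a finite-dimensional algebra $A$. Their border width is at most $w$ because $A$ is a limit of algebras of $w\times w$ matrices. In contrast, we show that a long exact ABP of width $W$ contains an algebra of matrices of size at most $W$ that maps \emph{onto} $A$ (Theorem~\ref{thm:subquotient}). This second property does not survive taking limits, which is what lets us prove lower bounds above the border width.

\subsection*{Monotone ABPs}

The analogue of \eqref{eq:sandwich} holds for monotone trace ABPs, and again the first inequality can be strict, by an example that saves a factor of at most $2$ \cite{BIMPS20}. Here we obtain a polynomial gap with small degree.

\begin{theorem}\label{thm:monotone}
Let $n\ge128$ be a power of $2$. There is an explicit multilinear polynomial $g_n$ of degree $n$ in $O(n^2)$ commuting variables with
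\[
\bmw(g_n)\le 2n\qquad\text{and}\qquad\mw(g_n)\ge\frac{n^{3/2}}{1536}.
\]
\end{theorem}

\subsection*{Structure of the paper}

Section~\ref{sec:monotone} proves Theorem~\ref{thm:monotone} and is independent of the later sections. Section~\ref{sec:construction} constructs the polynomials of Theorems~\ref{thm:quadratic} and~\ref{thm:allfields} and bounds their border width. Section~\ref{sec:subquotients} expresses their exact width through an invariant of algebras. Sections~\ref{sec:composition} and~\ref{sec:centralizers} bound this invariant from below.

\section{Related work}

The closest earlier work is \cite{BIMPS20}, described above. Noncommutative trace ABPs also appear in physics as matrix product states with periodic boundary conditions, where width is called bond dimension. Landsberg, Qi and Ye \cite{LQY12} proved that these states do not form a closed set. Christandl, Lucia, Vrana and Werner \cite{CLVW20} showed that the three-level GHZ state on three sites has border width $2$ and width $3$. Christandl, Gesmundo, Stilck Fran\c{c}a and Werner \cite{CGSW21} also prove \eqref{eq:sandwich}, and they point out the lack of methods for proving large separations. The last two papers contain unbounded separations for translation-invariant representations, in which all $M_i$ must be equal. Those examples have border width $2$, and hence width at most $4$ in our model. We know of no earlier example in our model with a ratio above $2$.

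Guttenberg, Lhote, Shirmohammadi and Worrell \cite{GLSW26} recently showed that commutative homogeneous ABPs with one source and one sink, of fixed width and degree, do not define a closed set. The survey \cite{DL25} covers general upper bounds on complexity in terms of border complexity.

Several of our tools have a history. Cutting a long matrix product into factors of equal rank goes back to the pumping lemmas of Jacob \cite{Jac80} and Reutenauer \cite{Reu80}, and is central in \cite{GLSW26}. That degenerations of algebras give degenerations of their structure tensors is standard, see \cite{BL16,CGZ26}. The algebra behind Theorem~\ref{thm:quadratic} is a degeneration of the classical cyclic algebra. The lattice paths in Section~\ref{sec:monotone} are modelled on the consistent digital line segments of \cite{CPS12}. The configuration of three paths that we exclude there is a version of the $3$-bridges of Bodwin, Hoppenworth and Trabelsi \cite{BHT23}.

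\section{Preliminaries}\label{sec:prelim}

Let $\cO\subseteq\F(\eps)$ be the ring of rational functions without a pole at $\eps=0$. We say that $\bncw(f)\le w$ if some trace ABP of width $w$ over $\F(\eps)$ computes a polynomial that has coefficients in $\cO$ and becomes $f$ at $\eps=0$. Over $\Q$, $\R$ and $\C$, small values of $\eps$ then give a coefficientwise approximation of $f$. So our upper bounds hold for the analytic definition of border width as well.

For monotone ABPs we use the definition of \cite{BIMPS20}. It is the same, except that the coefficients of the labels must be real Laurent polynomials in $\eps$ that are nonnegative for small $\eps>0$.

We recall why \eqref{eq:sandwich} holds over every field and for either definition. For $0<i<d$, arrange the coefficients of $f$ in a matrix whose rows are indexed by the first $i$ variables of a monomial and whose columns are indexed by the remaining ones. If $\ncw(f)\le w$, these matrices have rank at most $w^2$, and this condition passes to limits. Nisan's theorem \cite{Nis91} states that $f$ has an ABP with one source and one sink whose width is the largest of these ranks.

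All algebras are associative, nonzero and unital, and all $\F$-algebras are finite-dimensional. Subalgebras contain the unit and homomorphisms preserve it. Let $A$ be an $\F$-algebra with basis $b_1,\dots,b_n$ and dual basis $b_1^*,\dots,b_n^*$. For $d\ge2$ its \emph{multiplication polynomial} is
\[
f_{A,d}:=\sum_{i_1,\dots,i_{d-1},k} b_k^*(b_{i_1}\cdots b_{i_{d-1}})\;x_{i_1}\cdots x_{i_{d-1}}z_k ,
\]
in the $2n$ noncommuting variables $x_i$ and $z_k$.

\begin{lemma}\label{lem:maps}
We have $\ncw(f_{A,d})\le W$ if and only if there are linear maps $M_1,\dots,M_{d-1}\colon A\to\F^{W\times W}$ and $\pi\colon\F^{W\times W}\to A$ with
\begin{equation}\label{eq:maps}
\pi\big(M_1(a_1)\cdots M_{d-1}(a_{d-1})\big)=a_1\cdots a_{d-1}\quad\text{for all }a_1,\dots,a_{d-1}\in A.
\end{equation}
\end{lemma}
\begin{proof}
In an ABP for $f_{A,d}$ we may delete the $z$-variables from the first $d-1$ matrices and the $x$-variables from the last one, without changing the output. The matrices then have the form $\sum_i x_iM_j(b_i)$ for $j<d$ and $\sum_k z_kZ_k$. Put $\pi(C):=\sum_k\tr(CZ_k)\,b_k$. Such an ABP computes $f_{A,d}$ exactly when \eqref{eq:maps} holds on basis elements. Every linear map $\pi$ has this form, because the trace pairing is nondegenerate.
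\end{proof}

\section{Monotone commutative trace ABPs have a polynomial gap}\label{sec:monotone}

Fix $n=2^\ell\ge128$. Let $c$ be the permutation of $\{0,\dots,n-1\}$ that reverses the $\ell$ binary digits, and let $S_m:=\{\tau\mid c(\tau)<m\}$. A \emph{line} is a pair $P=(s,m)\in\{0,\dots,n-1\}^2$. We view it as the lattice path that starts at height $s$ and moves up by one at the times in $S_m$. Its height at time $0\le\tau\le n$ is
\[
h_P(\tau):=s+|\{\tau'\in S_m\mid \tau'<\tau\}|.
\]
Take a variable $x_{\tau,u,v}$ for each $0\le\tau<n$ and $0\le u,v<2n$ with $v\in\{u,u+1\}$, and define
\[
x^P:=\prod_{\tau=0}^{n-1}x_{\tau,h_P(\tau),h_P(\tau+1)},\qquad g_n:=\sum_{P}x^P .
\]
Theorem~\ref{thm:monotone} is the combination of Propositions~\ref{pro:monupper} and~\ref{pro:monlower} below.

\subsection*{The upper bound}

\begin{proposition}\label{pro:monupper}
$\bmw(g_n)\le2n$.
\end{proposition}
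\begin{proof}
Define matrices with rows and columns indexed by $\{0,\dots,2n-1\}$ through
\[
(M_\tau)_{u,u}=x_{\tau,u,u},\qquad (M_\tau)_{u,u+1}=\eps^{c(\tau)}x_{\tau,u,u+1},\qquad C_{s+m,s}=\eps^{-m(m-1)/2},
\]
where $0\le\tau,s,m<n$ and all other entries are zero. Then $M_0,\dots,M_{n-2},M_{n-1}C$ is a monotone trace ABP. The terms of its output correspond to a start height $s<n$ and a set $S$ of $m<n$ times at which the path moves up. The exponent of $\eps$ in such a term is
\[
\sum_{\tau\in S}c(\tau)-\big(0+1+\dots+(m-1)\big).
\]
This is nonnegative, and it is zero exactly when $S=S_m$.
\end{proof}

\subsection*{The lower bound}

For lines $P=(s,m)$ and $Q=(s',m')$ let $\delta(P,Q):=\max(|s-s'|,|m-m'|)$. We first show that distant lines overlap little.

\begin{lemma}\label{lem:overlap}
If $P\ne Q$, then $x^P$ and $x^Q$ share fewer than $4n/\delta(P,Q)$ variables.
\end{lemma}
\begin{proof}
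Let $m\le m'$. The function $\Delta:=h_Q-h_P$ is nondecreasing. It goes from $s'-s$ to $s'-s+m'-m$ and increases exactly at the times in $S_{m'}\setminus S_m$. We may assume that some variable is shared. Then $\Delta$ has a zero, so $|s-s'|\le m'-m$ and $\delta:=\delta(P,Q)=m'-m\ge1$. The shared variables belong to the times $\tau$ with $\Delta(\tau)=\Delta(\tau+1)=0$. These times form an interval that avoids $S_{m'}\setminus S_m$.

Choose $k\ge0$ with $2^{k+1}-1\le\delta<2^{k+2}-1$. The interval $[m,m')$ contains a block $[a2^k,(a+1)2^k)$ with $a\in\Z$. The preimage of this block under $c$ is a residue class modulo $n/2^k$ in $\{0,\dots,n-1\}$, and it lies in $S_{m'}\setminus S_m$. An interval that avoids it has fewer than $n/2^k<4n/\delta$ elements.
\end{proof}

Now fix a monotone trace ABP of width $W$ that computes $g_n$, with vertex layers indexed by $\Z/n\Z$. Split each edge into parallel edges that carry one variable each, with a positive coefficient. Nothing cancels, so every closed walk once around the ring reads the variables of some monomial $x^R$, in some order. For each line $P$ choose such a walk $\gamma_P$ that reads $x^P$. Write $P\sim_iQ$ if $\gamma_P$ and $\gamma_Q$ use the same vertex in layer $i$.

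Let $\cP$ be the set of lines whose two coordinates are multiples of $32$, and let $N:=|\cP|=n^2/1024$. We use the two windows of layers
\[
I_1:=\{0,\dots,n/4-1\},\qquad I_2:=\{n/2,\dots,3n/4-1\}.
\]
By Lemma~\ref{lem:overlap}, for all lines $P$ and $R$,
\begin{equation}\label{eq:close}
\text{if $x^R$ and $x^P$ share at least $n/4$ variables, then }\delta(R,P)<16.
\end{equation}
The next two claims also hold with $I_1$ and $I_2$ exchanged, since we can rotate the ring by $n/2$.

\begin{claim}\label{cla:triangle}
Let $P,Q,Q'\in\cP$, $i,i'\in I_1$ and $j\in I_2$. If $P\sim_iQ$, $P\sim_{i'}Q'$ and $Q\sim_jQ'$, then $Q=Q'$.
\end{claim}
\begin{proof}
By symmetry let $i\le i'$. Follow $\gamma_P$ from layer $i$ to $i'$, then $\gamma_{Q'}$ to layer $j$, and then $\gamma_Q$ around to layer $i$. This closed walk reads some $x^R$. Its second and third parts each have more than $n/4$ edges. By \eqref{eq:close}, $\delta(Q,Q')\le\delta(Q,R)+\delta(R,Q')<32$, and so $Q=Q'$.
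\end{proof}

\begin{claim}\label{cla:pair}
For $P,Q\in\cP$ there are at most $9n/\max(1,\delta(P,Q))$ layers $i\in I_1$ with $P\sim_iQ$.
\end{claim}
\begin{proof}
This is clear for $P=Q$, so let $\delta:=\delta(P,Q)\ge32$. Let $i\le i'$ be the first and last such layer. The closed walk that follows $\gamma_Q$ from $i$ to $i'$ and $\gamma_P$ elsewhere reads some $x^R$. By \eqref{eq:close} we have $\delta(R,P)<16$, and hence $\delta(R,Q)>\delta/2$. Since $x^R$ shares at least $i'-i$ variables with $x^Q$, Lemma~\ref{lem:overlap} gives $i'-i<8n/\delta$. Finally $1\le n/\delta$.
\end{proof}

\begin{proposition}\label{pro:monlower}
$W\ge n^{3/2}/1536$.
\end{proposition}
\begin{proof}
We estimate in two ways the size of
\[
\cT:=\{(P,Q,R,i,j)\in\cP^3\times I_1\times I_2\mid P\sim_iQ\text{ and }Q\sim_jR\}.
\]
Let $k_i(Q)$ be the size of the $\sim_i$-class of $Q$ in $\cP$. There are at most $W$ classes, so $\sum_{Q\in\cP}1/k_i(Q)\le W$. The Cauchy--Schwarz inequality gives $\sum_Q(k_i(Q)k_j(Q))^{-1/2}\le W$. By convexity of $u\mapsto u^{-2}$ we get $\sum_Qk_i(Q)k_j(Q)\ge N^3/W^2$. Summing over $i$ and $j$ yields
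\[
|\cT|\ge\frac{n^2N^3}{16W^2}.
\]

For the other direction, consider first the tuples with $\delta(Q,R)\le\delta(P,Q)$. Fix $P$, $R$ and $j$. By Claim~\ref{cla:triangle} there is at most one choice of $Q$. As $\delta(P,R)\le2\delta(P,Q)$, Claim~\ref{cla:pair} leaves at most $18n/\max(1,\delta(P,R))$ choices of $i$. For each integer $t\ge1$, at most $8t$ members of $\cP$ have distance $32t$ from $P$, and only $t<n/32$ occurs. Therefore
\[
\sum_{R\in\cP}\frac1{\max(1,\delta(P,R))}\le1+\frac n{128}\le\frac n{64}.
\]
So there are at most $N\cdot\frac n4\cdot18n\cdot\frac n{64}$ such tuples. The same bound holds for the remaining tuples, by exchanging the roles of $(P,i,I_1)$ and $(R,j,I_2)$. Hence $|\cT|\le 9Nn^3/64$.

Comparing the two estimates gives $W\ge\frac23N/\sqrt n=n^{3/2}/1536$.
\end{proof}

\section{Explicit construction of polynomials with a large gap}\label{sec:construction}

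Fix $w\ge2$. We use the multiplication polynomials of two algebras.

For the first, let $\LL/\F$ be a Galois extension of degree $w$ whose Galois group is generated by $\sigma$. Define
\[
\Acyc:=\LL\oplus\LL t\oplus\dots\oplus\LL t^{w-1},\qquad t\alpha=\sigma(\alpha)t\ \ (\alpha\in\LL),\qquad t^w=0.
\]
If $\alpha_1,\dots,\alpha_w$ is an $\F$-basis of $\LL$, then the $w^2$ elements $\alpha_it^j$ with $0\le j<w$ form a basis of $\Acyc$.

For the second, let $\F$ be arbitrary and take the truncated commutative polynomial ring
\[
\Apol:=\F[s,t]/(s,t)^w,
\]
with the $w(w+1)/2$ monomials $s^at^b$, $a+b<w$, as its basis. Its multiplication polynomial is
\[
f_{\Apol,d}=\sum x_{a_1,b_1}\cdots x_{a_{d-1},b_{d-1}}\;z_{a_1+\dots+a_{d-1},\;b_1+\dots+b_{d-1}},
\]
where the sum is over all nonnegative integers $a_i,b_i$ with $\sum_i(a_i+b_i)<w$.

\begin{definition}
For an $\F$-algebra $A$, let $\sq(A)$ be the smallest $W$ such that some subalgebra $B\subseteq\F^{W\times W}$ has a surjective homomorphism onto $A$.
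\end{definition}

The regular representation shows that $\sq(A)\le\dim A$. We will establish four facts.
\begin{enumerate}
\item $\bncw(f_{A,d})\le w$ for $A\in\{\Acyc,\Apol\}$ and all $d\ge2$ (Proposition~\ref{pro:border}).
\item $\ncw(f_{A,d})=\sq(A)$ whenever $\dim A\le w^2$ and $d>D(w)$ (Theorem~\ref{thm:subquotient}).
\item $\sq(\Acyc)=w^2$ (Theorem~\ref{thm:cyc}).
\item $\sq(\Apol)^2\ge1^2+2^2+\dots+w^2$ (Theorem~\ref{thm:central}).
\end{enumerate}
Facts 1, 2 and 3 give $\bncw(f)\le w$ and $\ncw(f)=w^2$ for $f=f_{\Acyc,d}$. Then \eqref{eq:sandwich} forces $\bncw(f)=w$, which proves Theorem~\ref{thm:quadratic}. Facts 1, 2 and 4 prove Theorem~\ref{thm:allfields} with $f=f_{\Apol,d}$.

We begin with the border width.

\begin{lemma}\label{lem:degeneration}
Let $A$ have the basis $b_1,\dots,b_n$, and let $\hat b_1,\dots,\hat b_n\in\F(\eps)^{w\times w}$ be linearly independent over $\F(\eps)$. Suppose that their $\cO$-span $\Lambda$ is closed under multiplication, and that $\hat b_i\mapsto b_i$ induces an isomorphism of algebras $\Lambda/\eps\Lambda\to A$. Then $\bncw(f_{A,d})\le w$ for all $d\ge2$.
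\end{lemma}
\begin{proof}
Choose $Z_1,\dots,Z_n\in\F(\eps)^{w\times w}$ such that $\tr(\hat b_iZ_k)$ is $1$ for $i=k$ and $0$ otherwise. Consider the trace ABP
\[
\tr\Big(\big(\textstyle\sum_ix_i\hat b_i\big)^{d-1}\sum_kz_kZ_k\Big).
\]
Its coefficient of $x_{i_1}\cdots x_{i_{d-1}}z_k$ is the $k$-th coordinate of $\hat b_{i_1}\cdots\hat b_{i_{d-1}}\in\Lambda$. This coordinate lies in $\cO$, and its value at $\eps=0$ is $b_k^*(b_{i_1}\cdots b_{i_{d-1}})$.
\end{proof}

\begin{proposition}\label{pro:border}
$\bncw(f_{\Acyc,d})\le w$ and $\bncw(f_{\Apol,d})\le w$ for all $d\ge2$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:degeneration} twice.

\textbf{The algebra $\Acyc$.} Identify $\F^{w\times w}$ with the $\F$-linear maps from $\LL$ to itself. Distinct field automorphisms are linearly independent over $\LL$, so the maps $\alpha_i\sigma^j$ with $0\le j<w$ form a basis. Lift $\alpha_it^j$ to $\eps^j\alpha_i\sigma^j$. For $\alpha,\beta\in\LL$ we have
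\[
(\eps^j\alpha\sigma^j)(\eps^k\beta\sigma^k)=\eps^{j+k}\alpha\,\sigma^j(\beta)\,\sigma^{j+k}.
\]
If $j+k<w$, this is the multiplication rule of $\Acyc$. If $j+k\ge w$, the product lies in $\eps^w\Lambda$, because $\sigma^w$ is the identity. So $\Lambda/\eps\Lambda\cong\Acyc$.

\textbf{The algebra $\Apol$.} Put $q:=1+\eps$. On a basis $e_0,\dots,e_{w-1}$ of $\F(\eps)^w$ define
\[
Se_i:=e_{i+1}\quad(\text{with }e_w:=0),\qquad Te_i:=\eps q^ie_i,
\]
so that $TS=qST$. Lift $s^at^b$ to $S^aT^b$. This matrix is supported on the $a$-th subdiagonal, where its entries are $(\eps q^i)^b$ for $0\le i<w-a$. The elements $\eps q^i$ are distinct in every characteristic. By the Vandermonde determinant, the lifts are linearly independent.

For $0\le a\le w$ we have
\[
S^a\prod_{i=0}^{w-a-1}(T-\eps q^i)=0,
\]
since the product kills $e_i$ for $i<w-a$ and $S^a$ kills the other basis vectors. Expanding the product shows that $S^aT^{w-a}\in\eps\Lambda$. Together with $TS=qST$ this gives $S\Lambda\subseteq\Lambda$ and $T\Lambda\subseteq\Lambda$, so $\Lambda$ is closed under multiplication. Modulo $\eps\Lambda$, the matrices $S$ and $T$ commute and their monomials of degree $w$ vanish. Thus $\Lambda/\eps\Lambda$ is a quotient of $\Apol$. It has the same dimension, so it is isomorphic to $\Apol$.
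\end{proof}

\section{Subquotients}\label{sec:subquotients}

The matrices of an ABP may differ from layer to layer and need not satisfy any relations. We show that a long ABP for $f_{A,d}$ nevertheless has a layer that can be repeated any number of times.

\begin{theorem}\label{thm:subquotient}
Let $A$ be an $\F$-algebra and $W:=\ncw(f_{A,d})$. Then $W\le\sq(A)$, and equality holds if $d>(2W^2+1)^W$. In particular, equality holds if $\dim A\le w^2$ and $d>D(w)$.
\end{theorem}

The proof has two steps. First we pass to a part of the ABP in which the unit of $A$ acts as the identity matrix. Then we find a layer at which the span of the partial products stops growing.

\begin{lemma}\label{lem:unital}
Suppose that $\ncw(f_{A,d})\le W$ and $d>(2W^2+1)^W$, and put $n:=W^2$. Then there are $1\le r\le W$ and linear maps $Y_1,\dots,Y_n\colon A\to\F^{r\times r}$ and $\pi'\colon\F^{r\times r}\to A$ such that $Y_j(1)=I_r$ for all $j$ and
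\[
\pi'\big(Y_1(a_1)\cdots Y_n(a_n)\big)=a_1\cdots a_n\quad\text{for all }a_1,\dots,a_n\in A.
\]
\end{lemma}
\begin{proof}
Take $M_i$ and $\pi$ from Lemma~\ref{lem:maps}. For an interval $J\subseteq\{1,\dots,d-1\}$ let $E(J)$ be the ordered product of the matrices $M_i(1)$ with $i\in J$. It is nonzero by \eqref{eq:maps}.

Start with an interval $J$ of length $(2n+1)^W$ and cut it into $2n+1$ blocks of equal length. Every block $J'$ has $\rk E(J')\ge\rk E(J)$. If the inequality is strict for some block, replace $J$ by that block and repeat. The rank starts at $1$ or more and never exceeds $W$, so there are at most $W-1$ replacements. We end with an interval $J$ that consists of consecutive nonempty blocks $J_0,\dots,J_{2n}$ with
\[
\rk E(J_0)=\dots=\rk E(J_{2n})=\rk E(J)=:r.
\]

For $0\le j\le n$ write $E(J_{2j})=P_jQ_j$ with $P_j\in\F^{W\times r}$ and $Q_j\in\F^{r\times W}$. For $1\le j\le n$ let $C_j(a)$ be the product of the $M_i$ over $J_{2j-1}$, with argument $a$ in the first position and $1$ in all others. Put $H_j(a):=Q_{j-1}C_j(a)P_j\in\F^{r\times r}$. With the arguments $a_1,\dots,a_n$ in the chosen positions and $1$ elsewhere, the product over $J$ is
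\[
P_0\,H_1(a_1)\cdots H_n(a_n)\,Q_n .
\]
For $a_1=\dots=a_n=1$ this matrix has rank $r$. Hence every $H_j(1)$ is invertible.

Put $G_0:=I_r$ and $G_j:=H_1(1)\cdots H_j(1)$. Let $L$ and $R$ be the products of the $M_i(1)$ before and after $J$. Define
\[
Y_j(a):=G_{j-1}H_j(a)G_j^{-1},\qquad \pi'(C):=\pi(LP_0\,C\,G_nQ_nR).
\]
Then $Y_j(1)=I_r$, and the required identity follows from \eqref{eq:maps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subquotient}]
Let $B$ be a subalgebra of the matrices of size $\sq(A)$, with a surjective homomorphism onto $A$. Extend this homomorphism to a linear map $\pi$ on all matrices. Let $M_1=\dots=M_{d-1}\colon A\to B$ be a linear right inverse of it. Then \eqref{eq:maps} holds, and so $W\le\sq(A)$.

Now let $d>(2W^2+1)^W$ and apply Lemma~\ref{lem:unital}. Let $U_j$ be the span of all products $Y_1(a_1)\cdots Y_j(a_j)$, with $U_0:=\F I_r$. Since $Y_j(1)=I_r$, we have a chain
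\[
U_0\subseteq U_1\subseteq\dots\subseteq U_n\subseteq\F^{r\times r}.
\]
As $\dim U_0=1$ and $n\ge r^2$, there is $1\le j\le n$ with $U_{j-1}=U_j=:U$. For all $u\in U$ and $a\in A$ we then have
\begin{equation}\label{eq:pump}
u\,Y_j(a)\in U\qquad\text{and}\qquad\pi'(u\,Y_j(a))=\pi'(u)\,a .
\end{equation}
Indeed, it suffices to check this for the products $u=Y_1(a_1)\cdots Y_{j-1}(a_{j-1})$ that span $U_{j-1}$. For these, the first statement is the definition of $U_j$. The second is Lemma~\ref{lem:unital} with the remaining arguments set to $1$.

We have $I_r\in U$ and $\pi'(I_r)=1$. So \eqref{eq:pump} and induction on $k$ give
\[
\pi'\big(Y_j(a_1)\cdots Y_j(a_k)\big)=a_1\cdots a_k\quad\text{for \emph{every} }k\ge0.
\]
Hence $\pi'$ restricts to a surjective homomorphism from the algebra generated by $Y_j(A)$ onto $A$. This proves $\sq(A)\le r\le W$.

Finally, if $\dim A\le w^2$, then $W\le\sq(A)\le w^2$, and so $(2W^2+1)^W\le D(w)$.
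\end{proof}

\section{Composition series and cyclic extensions}\label{sec:composition}

A module that witnesses $\sq(\Acyc)$ needs $w$ composition factors to accommodate the powers of $t$. Each of them must be a vector space over $\LL$. The two requirements multiply.

\begin{theorem}\label{thm:cyc}
$\sq(\Acyc)=w^2$.
\end{theorem}
\begin{proof}
Write $A:=\Acyc$. We have $\sq(A)\le\dim A=w^2$. For the converse, let $\pi\colon B\to A$ be a surjective homomorphism from a subalgebra $B\subseteq\F^{W\times W}$.

The two-sided ideal $tA=At$ satisfies $A/tA\cong\LL$, $(tA)^{w-1}\ne0$ and $(tA)^w=0$. Thus every element outside $tA$ is a unit. The preimage $\fp:=\pi^{-1}(tA)$ is a maximal ideal of $B$ with $B/\fp\cong\LL$.

Choose a composition series $\F^W=V_0\supset V_1\supset\dots\supset V_k=0$ of $B$-modules, and let $\fp_i$ be the annihilator of $V_{i-1}/V_i$. By Wedderburn's theorem, a finite-dimensional algebra with a faithful simple module is simple. So each $\fp_i$ is a maximal two-sided ideal. The product $\fp_k\cdots\fp_1$ kills $\F^W$, and therefore
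\[
\pi(\fp_k)\cdots\pi(\fp_1)=0 .
\]
If $\fp_i=\fp$, then $\pi(\fp_i)=tA$. If $\fp_i\ne\fp$, then $\fp_i\not\subseteq\fp$, so the ideal $\pi(\fp_i)$ contains a unit and equals $A$. The displayed product is thus $(tA)^m$, where $m$ is the number of indices with $\fp_i=\fp$. It follows that $m\ge w$.

For each of these indices, $V_{i-1}/V_i$ is a nonzero vector space over $B/\fp\cong\LL$, so its dimension over $\F$ is at least $w$. Hence $W\ge mw\ge w^2$.
\end{proof}

\begin{remark}
This argument depends on the ground field, and so does its conclusion. Over any field containing $\LL$, the algebra $\Acyc$ has a basis $t^je_i$ with $0\le j<w$ and $i\in\Z/w\Z$. Here the $e_i$ are orthogonal idempotents with sum $1$ and $te_i=e_{i+1}t$. On a space with basis $v_0,\dots,v_{2w-2}$, let $T$ be the nilpotent shift $v_k\mapsto v_{k+1}$, and let $E_i$ project onto the $v_k$ with $k\equiv i\pmod w$. The matrices $T^jE_i$ span an algebra. The nonzero ones are linearly independent and include all those with $j<w$. Factoring out those with $j\ge w$ gives the extended algebra $\Acyc$. So the width of $f_{\Acyc,d}$ drops to at most $2w-1$ over such a field. This is why Theorem~\ref{thm:allfields} needs a different algebra.
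\end{remark}

\section{Centralizers and Jordan blocks}\label{sec:centralizers}

Our last lower bound works over every field. Suppose that $x$ is central in $A$ and that $X$ is a preimage of $x$ in $B$. Then all commutators with $X$ map to zero, so $\dim A$ is at most the dimension of the centralizer of $X$. Long Jordan blocks make the centralizer small. We apply this idea to all the ideals $x^kA$ at once.

\begin{theorem}\label{thm:central}
Let $x\in A$ be central and nilpotent, and let $\mu_1,\dots,\mu_p$ be the sizes of the Jordan blocks of multiplication by $x$ on $A$. Then
\[
\sq(A)^2\ge\mu_1^2+\dots+\mu_p^2 .
\]
In particular, $\sq(\Apol)^2\ge1^2+2^2+\dots+w^2$.
\end{theorem}
\begin{proof}
Let $\pi\colon B\to A$ be a surjective homomorphism from a subalgebra $B\subseteq\F^{W\times W}$, and put $V:=\F^W$.

We first arrange for a nilpotent preimage. Choose $X_0\in B$ with $\pi(X_0)=x$. Write a scalar multiple of its minimal polynomial as $\tau^mg(\tau)$ with $g(0)=1$. The element $g(x)$ is a central unit and $x^mg(x)=0$, so $m\ge1$. Hence $X:=X_0\,g(X_0)\in B$ is nilpotent. Its image $\pi(X)=x\,g(x)$ is central, and $\pi(X^kB)=x^kA$ for all $k\ge0$.

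Let $\nu_i$ be the number of Jordan blocks of $X$ on $V$ that have size at least $i$. Then $\sum_{i\ge1}\nu_i=W$. We claim that
\begin{equation}\label{eq:central}
\dim x^kA\le\sum_{i\ge1}\nu_i\nu_{i+k}\quad\text{for all }k\ge0 .
\end{equation}
The map $\partial(C):=XC-CX$ sends the space $X^kB$ to itself. Its image lies in $\ker\pi$, because $\pi(X)$ is central. Therefore
\[
\dim x^kA\le\dim X^kB-\dim\partial(X^kB)=\dim(X^kB\cap\ker\partial).
\]
Every element of $X^kB\cap\ker\partial$ is a homomorphism of $\F[X]$-modules from $V$ to $X^kV$. The homomorphisms between two nilpotent Jordan blocks of sizes $a$ and $b$ form a space of dimension
\[
\min(a,b)=|\{i\ge1\mid i\le a\text{ and }i\le b\}|.
\]
The module $V$ has $\nu_i$ blocks of size at least $i$, and $X^kV$ has $\nu_{i+k}$ such blocks. Summing over all pairs of blocks proves \eqref{eq:central}.

We have $\dim x^kA=\sum_j\max(\mu_j-k,0)$ and $\mu^2=\mu+2\sum_{k\ge1}\max(\mu-k,0)$. So \eqref{eq:central} gives
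\[
\sum_j\mu_j^2=\dim A+2\sum_{k\ge1}\dim x^kA\le\sum_i\nu_i^2+2\sum_{k\ge1}\sum_i\nu_i\nu_{i+k}=\Big(\sum_i\nu_i\Big)^2=W^2 .
\]

For $A=\Apol$ take $x=s$. For each $0\le b<w$ the monomials $t^b,st^b,\dots,s^{w-1-b}t^b$ form a Jordan block of size $w-b$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:quadratic} and~\ref{thm:allfields}.

\begin{remark}
Suppose that $s$ and $t$ had \emph{commuting} preimages in $B$. Gerstenhaber's theorem \cite{Ger61} says that two commuting $W\times W$ matrices generate an algebra of dimension at most $W$, so we would get $W\ge w(w+1)/2$. We do not know whether $\sq(\Apol)=\Omega(w^2)$ holds without this assumption. By Proposition~\ref{pro:border} and Theorem~\ref{thm:subquotient}, a positive answer would make \eqref{eq:sandwich} tight up to a constant factor over $\C$ as well.
\end{remark}

\begin{thebibliography}{BIMPS20}

\bibitem[BHT23]{BHT23}
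G.~Bodwin, G.~Hoppenworth, and O.~Trabelsi.
Bridge girth: a unifying notion in network design.
In \emph{FOCS}, 2023. arXiv:2212.11944.

\bibitem[BIMPS20]{BIMPS20}
M.~Bl\"aser, C.~Ikenmeyer, M.~Mahajan, A.~Pandey, and N.~Saurabh.
Algebraic branching programs, border complexity, and tangent spaces.
In \emph{CCC}, 2020.

\bibitem[BL16]{BL16}
M.~Bl\"aser and V.~Lysikov.
On degeneration of tensors and algebras.
In \emph{MFCS}, 2016.

\bibitem[CGSW21]{CGSW21}
M.~Christandl, F.~Gesmundo, D.~Stilck Fran\c{c}a, and A.~H.~Werner.
Optimization at the boundary of the tensor network variety.
\emph{Phys. Rev. B}, 103, 2021. arXiv:2006.16963.

\bibitem[CGZ26]{CGZ26}
C.-Y.~Chang, F.~Gesmundo, and J.~Zuiddam.
Border subrank of higher order tensors and algebras.
arXiv:2604.19872, 2026.

\bibitem[CLVW20]{CLVW20}
M.~Christandl, A.~Lucia, P.~Vrana, and A.~H.~Werner.
Tensor network representations from the geometry of entangled states.
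\emph{SciPost Phys.}, 9, 2020. arXiv:1809.08185.

\bibitem[CPS12]{CPS12}
T.~Christ, D.~P\'alv\"olgyi, and M.~Stojakovi\'c.
Consistent digital line segments.
\emph{Discrete Comput. Geom.}, 47, 2012.

\bibitem[DL25]{DL25}
P.~Dutta and V.~Lysikov.
Recent advances in debordering methods.
arXiv:2510.13049, 2025.

\bibitem[Ger61]{Ger61}
M.~Gerstenhaber.
On dominance and varieties of commuting matrices.
\emph{Ann. of Math.}, 73, 1961.

\bibitem[GLSW26]{GLSW26}
R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell.
Burnside problems for matrix semigroup quotients with applications to border complexity.
arXiv:2611.26102, 2026.

\bibitem[Jac80]{Jac80}
G.~Jacob.
Un th\'eor\`eme de factorisation des produits d'endomorphismes de $K^N$.
\emph{J. Algebra}, 63, 1980.

\bibitem[LQY12]{LQY12}
J.~M.~Landsberg, Y.~Qi, and K.~Ye.
On the geometry of tensor network states.
\emph{Quantum Inf. Comput.}, 12, 2012.

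\bibitem[Nis91]{Nis91}
N.~Nisan.
Lower bounds for non-commutative computation.
In \emph{STOC}, 1991.

\bibitem[Reu80]{Reu80}
C.~Reutenauer.
An Ogden-like iteration lemma for rational power series.
\emph{Acta Inform.}, 13, 1980.

\end{thebibliography}

\end{document}
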